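\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Strong instability of radial standing waves]{Strong instability of all radial standing waves for the nonlinear Schr\"odinger equation near the energy-critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B44, 35B35}
\keywords{Nonlinear Schr\"odinger equation; Excited states; Strong instability; Blow-up; Localized virial identity}

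\begin{document}

\begin{abstract}
Ground states of the focusing mass-supercritical Schr\"odinger equation have been known since 1981 to be unstable by blow-up. We obtain this conclusion for sign-changing radial states. For each $n\ge3$ there is $p_n<\frac{n+2}{n-2}$ such that, for every power $p_n<p<\frac{n+2}{n-2}$, every radial standing wave is strongly unstable, whatever its number of nodes. We also determine the order of the blow-up time. The proof combines a localized virial identity with the stability of the critical Sobolev inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u+|u|^{p-1}u=0,\\
u(0)=u_0\in H^1(\R^n),
\end{cases}
\end{equation}
where $u$ is complex-valued, $n\ge3$ and
\[
1+\frac4n<p<p_*:=\frac{n+2}{n-2}.
\]
The two endpoints are the $L^2$-critical and the $H^1$-critical exponents. The equation models the self-focusing of waves in optics and in plasmas, where blow-up represents wave collapse (see \cite{SS}).

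A standing wave is a solution $e^{i\omega t}\phi(x)$ with $\omega>0$ and
\begin{equation}\label{bound}
-\Delta\phi+\omega\phi=|\phi|^{p-1}\phi,\qquad \phi\in H^1(\R^n)\setminus\{0\}.
\end{equation}
Solutions of \eqref{bound} are called bound states. Those of least action are the ground states, and the others are the excited states. There are infinitely many radial bound states \cite{BL}. More precisely, for each integer $j\ge0$ there is a real one with exactly $j$ nodes \cite{JK}, and it is unique up to sign \cite{Tang}. We are interested in the following property.

\begin{definition}
The standing wave $e^{i\omega t}\phi$ is strongly unstable if every neighborhood of $\phi$ in $H^1(\R^n)$ contains a function $u_0$ for which the solution of \eqref{NLS} blows up in finite time.
\end{definition}

For $p=1+4/n$ every bound state has zero energy, and Glassey's argument \cite{Gl} shows that all of them are strongly unstable (see \cite{We} and \cite[Section 8.2]{Caz}). For $p>1+4/n$, Berestycki and Cazenave \cite{BC} proved that the ground states are strongly unstable; a shorter proof is in \cite{LC}. These proofs use the minimizing property of the ground state. They leave open the question whether excited states are strongly unstable too.

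Weaker forms of instability are known. Linear instability of sign-changing radial states goes back to Grillakis \cite{Gr} and Jones \cite{Jo}, and linear instability implies orbital instability (see \cite{CL} and \cite{GO}). Such results do not describe the solution after it leaves a neighborhood of the standing wave. There are also many blow-up criteria. They apply below the mass-energy level of the ground state \cite{HR}, now without symmetry or finite variance \cite{Ya}, slightly above that level \cite{NS}, or to data whose variance has a sufficiently large initial derivative \cite{DR}. An excited state, however, lies above the ground state level, and its variance is constant. To our knowledge, no sign-changing radial solution of \eqref{bound} has been shown to be strongly unstable for any $p>1+4/n$.

Our purpose is to answer the question, for radial states, on an interval of exponents in each dimension. We prove that \emph{there is $p_n<p_*$, depending only on $n$, such that for $p_n<p<p_*$ every radial standing wave is strongly unstable}. No bound on the number of nodes, the mass or the energy is imposed, and no spectral information on $\phi$ is used. The precise statement is Theorem \ref{main} below. The remaining exponents are not covered; see Remark \ref{limits}.

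The idea is to make the central peak of $\phi$ collapse before the outer nodal regions have time to react. After rescaling, $\phi$ is uniformly close to the optimizer $W$ of the Sobolev inequality. This gives no control on the mass or the energy of the outer regions. We therefore subtract the standing wave from the solution, call the difference $v$, and apply the Sobolev inequality to $W+v$. The variational property that $\phi$ lacks then holds up to errors which are small relative to $v$.

Several ingredients come from earlier work. Localized virial identities are due to Kavian \cite{Ka} and to Ogawa and Tsutsumi \cite{OT1}. Using a decreasing weighted mass to keep the solution small in an exterior region is the idea of \cite{OT2}. For the control of a local mass through its second time derivative, compare \cite{MR}. Duyckaerts and Merle \cite{DM} exploited the fact that the localization error vanishes on the rescalings of $W$, and Lemma \ref{near} is a version of their estimate. For the dynamics near $W$ when $p=p_*$, see also \cite{NR} and the recent paper \cite{MMYZZ}, which proves blow-up of radial solutions without assuming finite mass.

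Section \ref{sec.prel} fixes the notation and collects the known results and elementary estimates that we need. Section \ref{sec.states} describes the radial bound states for $p$ close to $p_*$. Section \ref{sec.blow} contains the blow-up theorem and its proof.

\section{Preliminaries}\label{sec.prel}

\subsection{Notation}
The letters $C$ and $c$ stand for positive constants that depend only on $n$, unless another dependence is indicated. Integrals without a domain are over $\R^n$. A radial function is identified with a function of $r=|x|$. We put $q=p_*+1=\frac{2n}{n-2}$ and
\[
f_p(z)=|z|^{p-1}z,\qquad F_p(z)=\frac{|z|^{p+1}}{p+1},\qquad \kappa_p=\frac{n(p-1)}2-2,
\]
\[
K(u)=\int|\nabla u|^2,\qquad E_p(u)=\frac12K(u)-\int F_p(u).
\]
The subscript $*$ means that $p=p_*$. For example, $\kappa_*=\frac4{n-2}$.

\subsection{Local well-posedness and virial identities}
For $u_0\in H^1$, problem \eqref{NLS} has a unique maximal solution
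\[
u\in C((-T_*,T^*);H^1)\cap C^1((-T_*,T^*);H^{-1}).
\]
It conserves $\|u\|_{L^2}$ and $E_p(u)$, and it is radial if $u_0$ is. If $T^*<\infty$, then $K(u(t))\to\infty$ as $t\to T^*$, and similarly for $T_*$. See \cite[Chapter 4]{Caz}.

For a real radial $\chi\in C_c^\infty(\R^n)$ and a radial $u$, set
\begin{align*}
\cR_\chi(u)&=-\im\int\bar u\,\nabla\chi\cdot\nabla u,\\
P_{\chi,p}(u)&=2\int\chi''|\nabla u|^2-\frac12\int\Delta^2\chi\,|u|^2-(p-1)\int\Delta\chi\,F_p(u).
\end{align*}
Radial solutions of \eqref{NLS} satisfy (see \cite{Ka} and \cite{OT1})
\begin{equation}\label{virial}
\frac d{dt}\int\chi|u|^2=-2\cR_\chi(u),\qquad \frac d{dt}\cR_\chi(u)=-P_{\chi,p}(u).
\end{equation}
If a radial $w\in C^2$ solves $-\Delta w+\mu w=f_p(w)$ with $\mu\in\R$ and $1<p\le p_*$, then
\begin{equation}\label{poho}
P_{\chi,p}(w)=0.
\end{equation}
To see this, multiply the equation by $2\nabla\chi\cdot\nabla\bar w+\Delta\chi\,\bar w$ and integrate the real part.

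\subsection{The critical Sobolev inequality}
Let
\[
W(x)=\Big(1+\frac{|x|^2}{n(n-2)}\Big)^{-\frac{n-2}2},\qquad W_\lambda(x)=\lambda^{-\frac{n-2}2}W(x/\lambda).
\]
Then $-\Delta W=W^{p_*}$ and $K_0:=K(W)=\int W^q$. The Sobolev deficit of $U\in\dot H^1$ is
\[
\mathrm{def}(U)=K(U)-K_0^{1-2/q}\|U\|_{L^q}^2 .
\]

\begin{theorem}\label{BE}
Let $U\in\dot H^1(\R^n)$ be real-valued.
\begin{itemize}
\item[(i)] There are $a\in\R$, $\lambda>0$ and $y\in\R^n$ such that
\[
K\big(U-aW_\lambda(\cdot-y)\big)\le C\,\mathrm{def}(U).
\]
\item[(ii)] If $\int\nabla U\cdot\nabla W=0$, then $K(U)\ge p_*\int W^{p_*-1}U^2$.
\end{itemize}
\end{theorem}
\begin{proof}
These are the main theorem and the eigenvalue lemma of Bianchi and Egnell \cite{BE}.
\end{proof}

We need a version for complex radial functions, in terms of
\[
D(U)=K(U)-K_0,\qquad h(U)=\max\{E_*(U)-E_*(W),0\}^{1/2}.
\]
By a \emph{bubble} we mean a function $zW_\lambda$ with $z\in\C$, $|z|=1$ and $\lambda>0$.

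\begin{lemma}\label{stab}
There is $\rho_0>0$ with the following property. If $U\in\dot H^1$ is radial and $\rho:=|D(U)|+h(U)\le\rho_0$, then $\|\nabla(U-B)\|_{L^2}\le C\rho$ for some bubble $B$.
\end{lemma}
\begin{proof}
We have $\int|U|^q\ge K_0+\frac q2D-qh^2$. Raising this to the power $2/q$ and using Taylor's formula gives $\mathrm{def}(U)\le C\rho^2$. Now
\[
\mathrm{def}(U)=\big[K(U)-K(|U|)\big]+\mathrm{def}(|U|),
\]
and both terms are non-negative. By Theorem \ref{BE}(i), $|U|$ is within $C\rho$ of some $aW_\lambda(\cdot-y)$ in $\dot H^1$. By scaling we may take $\lambda=1$. Since $|U|$ is radial, it is also within $C\rho$ of $aW(\cdot+y)$. The function
\[
y\mapsto\int\nabla W\cdot\nabla W(\cdot-y)=(W^{p_*}*W)(y)
\]
is radially non-increasing, so
\[
K\big(W(\cdot-y)-W\big)\le K\big(W(\cdot-y)-W(\cdot+y)\big).
\]
It follows that $K(|U|-aW)\le C\rho^2$.

The form $Q(U)=K(U)-\int W^{p_*-1}|U|^2$ does not change when a complex multiple of $W$ is added to $U$. Hence
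\[
Q(U)=K(U)-K(|U|)+Q(|U|-aW)\le C\rho^2 .
\]
Write $U=zW+U_1$, with $z\in\C$ and $\int\nabla U_1\cdot\nabla W=0$. Theorem \ref{BE}(ii) gives
\[
(1-1/p_*)K(U_1)\le Q(U_1)=Q(U)\le C\rho^2.
\]
Finally, $|z|^2K_0+K(U_1)=K_0+D$, so $\big||z|-1\big|\le C\rho$. We take $B=(z/|z|)W$.
\end{proof}

\subsection{Some estimates for the nonlinearity}
For $a\in\R$ and $z\in\C$ define
\[
g_p(a,z)=f_p(a+z)-f_p(a),\qquad G_p(a,z)=F_p(a+z)-F_p(a)-f_p(a)\re z .
\]

\begin{lemma}\label{point}
Let $a,b\in[-1,1]$, $z\in\C$ and $1+4/n\le p\le p_*$.
\begin{itemize}
\item[(i)] We have $0\le G_p(a,z)\le C(|z|^2+|z|^q)$, and
\[
|z|^{p+1}\le C\big(G_p(a,z)+|z|^2\big),\qquad |g_p(a,z)|\le C(|z|+|z|^p).
\]
\item[(ii)] If $|a-b|\le\eps$ and $p_*-p\le\eps$, then
\begin{align*}
G_p(a,z)&\le G_*(b,z)+o(1)(|z|^2+|z|^q),\\
|g_p(a,z)-g_*(b,z)|&\le o(1)(|z|+|z|^q),
\end{align*}
where $o(1)\to0$ as $\eps\to0$, uniformly in $a,b,z,p$.
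\end{itemize}
\end{lemma}
\begin{proof}
On $\C=\R^2$ the function $F_p$ is convex, its gradient is $f_p$, and its Hessian is jointly continuous in $(p,z)$. Convexity gives $G_p\ge0$. For fixed $Z\ge2$, all the assertions follow on $\{|z|\le Z\}$ from Taylor's formula. For $|z|\ge Z$ we have
\[
|G_p(a,z)-F_p(z)|\le\frac CZF_p(z),\quad F_p(z)\le\frac q{p+1}F_*(z),\quad |g_p(a,z)|\le\frac CZ|z|^q .
\]
One large value of $Z$ gives (i). For (ii), let $\eps\to0$ and then $Z\to\infty$.
\end{proof}

The next lemma is a form of the radial Sobolev inequality.

\begin{lemma}\label{ext}
Let $R\ge1$, $L\ge2R$, and let $v\in H^1$ be radial. Put
\[
\alpha=\int_{R<|x|<L}\frac{|v|^2}{|x|^2}\,dx,\qquad \theta=\sup_{s\ge L}\int_s^{s+1}|v(r)|^2\,dr .
\]
If $\alpha\le1$, then
\[
\int_{|x|>R}|v|^q\le C\alpha\big(1+K(v)\big)+C\theta^{\frac2{n-2}}\|v\|_{H^1}^2 .
\]
\end{lemma}
\begin{proof}
On any compact interval $I\subset(0,\infty)$,
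\begin{equation}\label{oned}
\sup_I|v|^2\le\frac1{|I|}\int_I|v|^2dr+2\Big(\int_I|v|^2dr\int_I|v'|^2dr\Big)^{1/2}.
\end{equation}
Each $r\in[R,L]$ belongs to an interval $[s,2s]\subset[R,L]$. Thus
\[
r^{n-2}|v(r)|^2\le C\big(\alpha+\sqrt{\alpha K(v)}\big)\le C(1+K(v))^{1/2}.
\]
Since $q-2=\frac4{n-2}\le4$, we obtain $|v|^{q-2}\le Cr^{-2}(1+K(v))$ on $[R,L]$. This accounts for the first term.

Next let $I=[L+j,L+j+1]$, where $j\ge0$ is an integer. Put $\theta_I=\int_I|v|^2dr$ and $e_I=\int_I(|v|^2+|v'|^2)dr$. By \eqref{oned} and $\theta_I\le e_I$,
\[
\int_I|v|^qdr\le C\theta_I(\theta_Ie_I)^{\frac1{n-2}}\le C\theta^{\frac2{n-2}}e_I .
\]
Multiply by $(L+j)^{n-1}$ and sum over $j$.
\end{proof}

\section{Radial bound states near the $H^1$-critical exponent}\label{sec.states}

Here we show that, at the scale of its central peak, every radial bound state is close to $W$. Concentration of this kind is classical for positive solutions (see \cite{AP}). We need it uniformly in the number of nodes.

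\begin{definition}
Let $\eps>0$. A triple $(p,\mu,w)$ is $\eps$-admissible if
\[
1+\frac4n<p<p_*,\qquad p_*-p\le\eps,\qquad 0<\mu\le\eps,
\]
and $w\in H^1\cap C^2$ is a real radial solution of $-\Delta w+\mu w=f_p(w)$ with $|w|\le1$ and $\|w-W\|_{W^{1,\infty}(\R^n)}\le\eps$.
\end{definition}

\begin{theorem}\label{profile}
For every $\eps>0$ there is $p(\eps)<p_*$ with the following property. Let $p(\eps)<p<p_*$ and $\omega>0$, and let $\phi$ be a radial solution of \eqref{bound}. Then $\phi(0)\ne0$, and if
\[
N=|\phi(0)|^{\frac{p-1}2},\qquad \mu=\frac\omega{N^2},\qquad w(x)=\frac{\phi(x/N)}{\phi(0)},
\]
the triple $(p,\mu,w)$ is $\eps$-admissible.
\end{theorem}
\begin{proof}
By \cite[Theorem 8.1.1]{Caz}, $\phi\in C^2$, and $\phi$ and $\nabla\phi$ vanish at infinity. Uniqueness for the radial initial-value problem shows that $\phi(0)\neq0$ and that $w$ is real. We have
\begin{equation}\label{ode}
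w''+\frac{n-1}rw'-\mu w+f_p(w)=0,\qquad w(0)=1,\quad w'(0)=0.
\end{equation}
The function
\[
e(r)=\frac12w'(r)^2+F_p(w(r))-\frac\mu2w(r)^2
\]
is non-increasing and tends to $0$. Hence $0\le e\le e(0)$, and in particular $\mu\le\frac2{p+1}<1$. Since $F_p(s)-\mu s^2/2$ is strictly increasing for $s\ge1$, it also follows that $|w|\le1$.

Consider any sequence $(p_j,\mu_j,w_j)$ obtained in this way, with $p_j\to p_*$. It suffices to show that, along a subsequence, $\mu_j\to0$ and $w_j\to W$ in $W^{1,\infty}$. Equation \eqref{ode} gives $|w_j'|\le Cr$ and $|w_j''|\le C$. So we may assume that $\mu_j\to\mu\ge0$ and $w_j\to w$ in $C^1_{\rm loc}([0,\infty))$. The limit solves \eqref{ode} with $p=p_*$, and its function $e$ is non-negative.

Suppose that $\mu>0$. The Pohozaev function $Z=r^ne+\frac{n-2}2r^{n-1}ww'$ satisfies
\[
Z(0)=0,\qquad Z'=-\mu r^{n-1}w^2,\qquad \frac{n-2}4\,r^{n-1}(w^2)'\le Z .
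\]
Thus the statement ``$Z\le-c_lr^{2l}$ for some $c_l>0$ and all large $r$'' holds for $l=0$. Assume that it holds for some $l$. Then $-(w^2)'$ is at least a positive multiple of $r^{2l+1-n}$ for large $r$. Since $w$ is bounded, this forces $2l+2<n$. Integrating from $r$ to infinity, we see that $w^2$ is at least a positive multiple of $r^{2l+2-n}$. The formula for $Z'$ now gives the statement for $l+1$. By induction $2l+2<n$ for every $l$, which is absurd.

Therefore $\mu=0$ and $w=W$. Finally, for $r\ge r_0$,
\[
\frac12w_j'(r)^2+F_{p_j}(w_j(r))\le e_j(r_0)+\frac{\mu_j}2 .
\]
The right-hand side tends to $\frac12W'(r_0)^2+F_*(W(r_0))$, which is arbitrarily small for large $r_0$. So $w_j$ and $w_j'$ converge uniformly on $[0,\infty)$.
\end{proof}

\section{Blow-up results}\label{sec.blow}

Fix a non-negative radial function $\psi\in C_c^\infty(\R^n)$ such that
\begin{equation}\label{psi}
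\|\psi\|_{H^1}=1,\qquad K(\psi)<p_*\int W^{p_*-1}\psi^2 .
\end{equation}
Such a function is obtained by truncating and normalizing $W$, because $W$ satisfies the strict inequality. We can now state the main result.

\begin{theorem}\label{main}
Let $n\ge3$. There are $p_n\in(1+4/n,p_*)$, $\gamma\in(0,1/2)$ and $C>0$, depending only on $n$, such that the following holds. Let $p_n<p<p_*$ and $\omega>0$. Let $\phi$ be any radial solution of \eqref{bound}, and put $N=|\phi(0)|^{(p-1)/2}$. Suppose that
\[
u_0(x)=\phi(x)+\delta\,\phi(0)\,\xi(Nx),
\]
where
\begin{equation}\label{data}
0<\delta<\gamma,\qquad \xi\in H^1\text{ is radial},\qquad \|\xi-\psi\|_{H^1}<\gamma .
\end{equation}
Then the solution of \eqref{NLS} blows up in finite time in both directions, and
\[
C^{-1}|\log\delta|\le N^2T_*,\ N^2T^*\le C|\log\delta| .
\]
\end{theorem}

Taking $\xi=\psi$ and letting $\delta\to0$ gives the result announced in the introduction.

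\begin{corollary}
If $n\ge3$ and $p_n<p<p_*$, then every radial standing wave of \eqref{NLS} is strongly unstable.
\end{corollary}

\subsection{The weight}
Fix a smooth function $\varphi$ on $[0,\infty)$, positive for $r>0$, with
\[
\varphi(r)=\frac{r^2}2\ \ (r\le1),\qquad \varphi(r)=\frac{32}{(r+2)^2}\ \ (r\ge3),\qquad \varphi''\le1 .
\]
To construct it, round off the concave corner of $\min\{r^2/2,\,32(r+2)^{-2}\}$ at $r=2$. Fix also a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $R\ge1$ and $L\ge L_0R$ define
\[
\Phi_R(x)=R^2\varphi(|x|/R),\qquad \Phi(x)=\Phi_R(x)\,\zeta(|x|/L).
\]
For $r\ge R$ and $0\le j\le4$ we have $|\Phi^{(j)}(r)|\le CR^4r^{-2-j}$. We choose $L_0\ge2$ so large that $\Phi''\le1$ everywhere. Then $\Phi'\le r$, and
\begin{equation}\label{weight}
\begin{gathered}
0\le1-\Phi''\le C,\qquad 0\le n-\Delta\Phi\le C,\qquad |\Delta^2\Phi|\le C|x|^{-2},\\
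|\nabla\Phi|\le CR^2|x|^{-1},\qquad \Phi\ge cR^4|x|^{-2}\ \text{ for }R\le|x|\le L .
\end{gathered}
\end{equation}
The three functions in the first line vanish for $|x|\le R$. None of these constants depends on $R$ or $L$.

We write $\cR=\cR_\Phi$ and $P_p=P_{\Phi,p}$. The functional $\cR$ vanishes on constant multiples of real functions. By \eqref{weight} and Hardy's inequality,
\begin{equation}\label{Rlip}
|\cR(U_1)-\cR(U_2)|\le CR^2\big(\|\nabla U_1\|_{L^2}+\|\nabla U_2\|_{L^2}\big)\|\nabla(U_1-U_2)\|_{L^2}.
\end{equation}
Since $n(p_*-1)E_*(W)=\kappa_*K_0$, every radial $U\in\dot H^1$ satisfies
\begin{equation}\label{Pstar}
P_*(U)=n(p_*-1)\big(E_*(U)-E_*(W)\big)-\kappa_*D(U)+A(U),
\end{equation}
where
\[
A(U)=2\int(\Phi''-1)|\nabla U|^2-\frac12\int\Delta^2\Phi\,|U|^2+(p_*-1)\int(n-\Delta\Phi)F_*(U).
\]
By \eqref{poho} and \eqref{Pstar}, $A(B)=0$ for every bubble $B$. Also, by \eqref{weight},
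\begin{equation}\label{Acrude}
A(U)\le C\,Y(U),\qquad\text{where}\quad Y(U):=\int_{|x|>R}\Big(\frac{|U|^2}{|x|^2}+|U|^q\Big).
\end{equation}

\begin{lemma}\label{near}
There is $\rho_1\in(0,1)$, depending only on $n$, such that the following holds. Let $U\in\dot H^1$ be radial, with
\[
|D(U)|\le\rho_1,\qquad h(U)\le\rho_1,\qquad \int_{|x|>R}\frac{|U|^2}{|x|^2}\le\rho_1 ,
\]
and put $\rho=|D(U)|+h(U)$. Then
\[
|A(U)|\le\frac{\kappa_*}2\rho,\qquad |\cR(U)|\le CR^2\rho,\qquad \|\Delta U+f_*(U)\|_{H^{-1}}\le C\rho .
\]
\end{lemma}
\begin{proof}
Let $B=zW_\lambda$ be given by Lemma \ref{stab}. The second estimate follows from \eqref{Rlip} and $\cR(B)=0$. The third follows from $\Delta B+f_*(B)=0$ and the H\"older and Sobolev inequalities.

For the first estimate, let
\[
[U]=\|\nabla U\|_{L^2(|x|>R)}+\big\||x|^{-1}U\big\|_{L^2(|x|>R)}+\|U\|_{L^q(|x|>R)} .
\]
The Hardy and Sobolev inequalities give $[U-B]\le C\rho$. Consequently
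\[
\int_{|x|>R/\lambda}\frac{W^2}{|x|^2}=\int_{|x|>R}\frac{|B|^2}{|x|^2}\le C\rho_1 .
\]
If $\rho_1$ is small, this forces $R/\lambda$ to be large. Since $[B]$ depends only on $R/\lambda$, both $[B]$ and $[U]$ are then as small as we wish. It remains to note that
\[
|A(U)|=|A(U)-A(B)|\le C\big([U]+[B]\big)[U-B]
\]
when $[U],[B]\le1$.
\end{proof}

\subsection{The virial identity relative to a bound state}
Until the end of Subsection \ref{sub.collapse}, $(p,\mu,w)$ is an $\eps$-admissible triple and $u$ is a radial solution of \eqref{NLS}. The symbol $o(1)$ denotes a quantity that tends to $0$ as $\eps\to0$, for fixed $R$ and $L$, uniformly with respect to the triple, the solution and the time. The parameter $\eps$ is always chosen last.

Write $u=e^{i\mu t}(w+v)$ and $U=W+v$. Then
\begin{equation}\label{veq}
i\partial_tv+\Delta v-\mu v+g_p(w,v)=0 .
\end{equation}
We use the following functions of time:
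\[
m=\|v\|_{L^2}^2,\quad k=K(v),\quad D=D(U),\quad h=h(U),\quad \cR(t)=\cR(u(t)).
\]
The equation for $W$ gives
\begin{equation}\label{Dform}
D=2\re\int W^{p_*}v+k,\qquad E_*(U)-E_*(W)=\frac k2-\int G_*(W,v).
\end{equation}
In the same way, the difference between the values of $E_p+\frac\mu2\|\cdot\|_{L^2}^2$ at $u$ and at $w$ is
\begin{equation}\label{Hdef}
H=\frac k2+\frac\mu2m-\int G_p(w,v).
\end{equation}
Thus $H$ is conserved.

\begin{lemma}\label{compare}
If $H\le0$, then
\begin{gather}
h^2\le o(1)(m+k^{q/2}),\qquad |\cR(t)-\cR(U)|\le o(1)k^{1/2},\label{cmp1}\\
\cR'(t)\ge\kappa_*D-A(U)-o(1)\big(\|v\|_{H^1}+\|v\|_{H^1}^2+Y(v)\big).\label{cmp2}
\end{gather}
\end{lemma}
\begin{proof}
The bound for $h$ follows from \eqref{Dform}, \eqref{Hdef}, Lemma \ref{point}(ii) and the Sobolev inequality. Since $w$ and $W$ are real,
\[
\cR(w+v)-\cR(W+v)=-\im\int\nabla\Phi\cdot\big((w-W)\nabla v+\bar v\,\nabla(w-W)\big).
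\]
The weight has compact support, so Hardy's inequality gives the second bound in \eqref{cmp1}.

We now expand $P_p(w+v)$. Using $P_p(w)=0$ and \eqref{Hdef}, we find
\[
P_p(w+v)=n(p-1)\Big(H-\frac\mu2m\Big)+\Pi_{p,w}(v),
\]
where
\begin{align*}
\Pi_{p,w}(v)={}&\re\int\Big(4\Phi''\,\nabla w\cdot\nabla v-\Delta^2\Phi\,wv-(p-1)\Delta\Phi\,f_p(w)v\Big)-\kappa_pk\\
&+2\int(\Phi''-1)|\nabla v|^2-\frac12\int\Delta^2\Phi\,|v|^2\\
&+(p-1)\int(n-\Delta\Phi)G_p(w,v).
\end{align*}
By \eqref{virial} and $H\le0$, we have $\cR'\ge-\Pi_{p,w}(v)$. The same expansion holds for the triple $(p_*,0,W)$. Comparing it with \eqref{Pstar} shows that
\[
\Pi_{p_*,W}(v)=A(U)-\kappa_*D .
\]

It remains to bound $\Pi_{p,w}(v)-\Pi_{p_*,W}(v)$ from above. The linear terms are integrals over $\{|x|\le2L\}$, and they differ by $o(1)\|v\|_{H^1}$. Also $\kappa_*-\kappa_p=o(1)$. In the last term, $n-\Delta\Phi$ is non-negative, bounded and supported in $\{|x|\ge R\}$. By Lemma \ref{point}(ii), this term contributes at most $o(1)(m+Y(v))$ to the difference.
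\end{proof}

\subsection{Growth of a small perturbation}
The next lemma shows that $\cR$ reaches a level independent of $\delta$. It is important that this level does not depend on $L$ either.

\begin{lemma}\label{eject}
Let $R\ge1$ satisfy $Y(W)\le\rho_1/4$. There are positive constants $\gamma$, $b$ and $C_R$, depending only on $n$ and $R$, with the following property. Let $L\ge L_0R$, and let $\eps$ be small enough in terms of $n,R,L$. If $u_0=w+\delta\xi$ and \eqref{data} holds, then there is $t_1<T^*$ such that
\begin{equation}\label{exit}
-1\le H\le0,\qquad \|v(t_1)\|_{H^1}\le1,\qquad D(t_1)>0,\qquad \cR(t_1)\ge b,
\end{equation}
and $C_R^{-1}|\log\delta|\le t_1\le C_R|\log\delta|$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} \emph{The sign of $H$.} Take any sequence of triples and data with $\eps\to0$ and $\gamma\to0$. Along a subsequence,
\[
\delta^{-2}G_p(w,\delta\xi)\to\frac{p_*}2W^{p_*-1}\psi^2\quad\text{a.e.}
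\]
Since $G_p\ge0$, Fatou's lemma and \eqref{psi} give $\limsup\delta^{-2}H<0$ along this subsequence. Hence $H\le0$ whenever $\eps$ and $\gamma$ are small. By Lemma \ref{point}(i), we also have $H\ge-C\delta^2\ge-1$.

\smallskip
\textbf{Step 2.} \emph{Estimates while $v$ is small.} Let $\eta\in(0,1)$ be a small constant depending only on $n$, and assume $2\gamma<\eta$. Let $t_1$ be the first positive time at which $\|v\|_{H^1}=\eta$. If there is no such time, the solution is global forward in time and we set $t_1=\infty$.

For $0\le t\le t_1$, the inequality $H\le0$ gives $k\le C(m+k^{q/2})$. Since $\eta$ is small, $k\le Cm$. Put $X=\|v\|_{H^{-n}}$. Interpolating $L^2$ between $H^{-n}$ and $H^1$, we obtain
\begin{equation}\label{equiv}
X\le\|v\|_{H^1}\le C_0X .
\end{equation}
Thus $|D|\le CX$ by \eqref{Dform}, and $h\le o(1)X$ by \eqref{cmp1}. Moreover, $\int_{|x|>R}|U|^2/|x|^2\le\rho_1/2+2\eta^2$. So Lemma \ref{near} applies to $U$. With Lemma \ref{compare}, it gives
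\begin{align}
\cR'&\ge\kappa_*D-\frac{\kappa_*}2|D|-o(1)X,\label{s1}\\
|\cR|&\le C_1R^2|D|+o(1)X.\label{s2}
\end{align}
Next, write \eqref{veq} as
\[
-i\partial_tv=\big[\Delta U+f_*(U)\big]-\mu v+\big[g_p(w,v)-g_*(W,v)\big].
\]
Lemma \ref{near}, Lemma \ref{point}(ii) and the embedding $L^1+L^2\subset H^{-n}$ yield
\begin{equation}\label{s3}
\|\partial_tv\|_{H^{-n}}\le C_2|D|+o(1)X .
\end{equation}
In particular $\|\partial_tv\|_{H^{-n}}\le CX$, so $X(t)\le2\delta e^{Ct}$. By \eqref{equiv}, $t_1\ge c|\log\delta|>1$ if $\gamma$ is small.

\smallskip
\textbf{Step 3.} \emph{A short initial interval.} Let $\beta=\int W^{p_*}\psi>0$. For $0\le t\le\tau\le1$, Step 2 gives
\[
X(t)\le C\delta,\qquad \|v(t)-\delta\psi\|_{H^{-n}}\le(\gamma+C\tau)\delta .
\]
Since $W^{p_*}\in H^n$, \eqref{Dform} shows that $D\ge\beta\delta$ on $[0,\tau]$, provided $\tau$ and $\gamma$ are small in terms of $n$. Fix such a $\tau$. By \eqref{s1}, $\cR'\ge\kappa_*\beta\delta/4$ on $[0,\tau]$.

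The function $W+\delta\psi$ is real. Hence \eqref{Rlip} and \eqref{cmp1} give $|\cR(0)|\le(CR^2\gamma+o(1))\delta$. After decreasing $\gamma$ in terms of $R$, we obtain
\begin{equation}\label{start}
D(\tau)>0,\qquad \cR(\tau)\ge c\delta,\qquad X(\tau)\le C_3\cR(\tau).
\end{equation}

\smallskip
\textbf{Step 4.} \emph{Exponential growth.} Let $\Lambda=\max\{C_3,8C_2/\kappa_*\}$. Suppose that $X\le2\Lambda\cR$ on an interval $[\tau,s]$ with $s\le t_1$. By uniqueness for \eqref{NLS}, $v(t)$ is never the zero function, so $\cR>0$ on this interval. For small $\eps$, \eqref{s2} gives
\[
0<\cR\le2C_1R^2|D|\quad\text{on }[\tau,s].
\]
Therefore $D$ does not vanish there, and it is positive by \eqref{start}. Also $X\le4\Lambda C_1R^2D$. We may thus absorb the errors in \eqref{s1} and \eqref{s3}, and we get
\begin{equation}\label{growth}
\cR'\ge\frac{\kappa_*}4D\ge\frac{\kappa_*}{8C_1R^2}\,\cR,\qquad \|\partial_tv\|_{H^{-n}}\le2C_2D\le\Lambda\cR' .
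\end{equation}
Integrating the second inequality and using \eqref{start} gives $X\le\Lambda\cR$ on $[\tau,s]$. By continuity, this bound, \eqref{growth} and the positivity of $D$ hold up to time $t_1$.

By \eqref{s2}, $\cR\le CR^2$ for $t\le t_1$. Hence \eqref{start} and \eqref{growth} imply $t_1\le C_R|\log\delta|$. Finally,
\[
\cR(t_1)\ge\frac{X(t_1)}\Lambda\ge\frac\eta{C_0\Lambda}=:b .\qedhere
\]
\end{proof}

\subsection{Collapse of the central peak}\label{sub.collapse}
Given $\sigma>0$, consider the following condition on $R$:
\begin{equation}\label{Rcond}
Y(W)\le\sigma,\qquad \sup\Phi_R+\int\Phi_RW^2\le\sigma R^4 .
\end{equation}
It holds for all large $R$. Indeed, $R^{-4}\Phi_R\le C\min\{R^{-2},|x|^{-2}\}$ and $W/|x|\in L^2$, so dominated convergence applies.

\begin{lemma}\label{collapse}
There is $\sigma\in(0,\rho_1/4)$, depending only on $n$, with the following property. Let $R\ge1$ satisfy \eqref{Rcond}, and let $b>0$. Let $L$ be large enough in terms of $n,R,b$, and let $\eps$ be small enough in terms of $n,R,b,L$. If \eqref{exit} holds at a time $t_1$, then $T^*\le t_1+R^4/b$.
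\end{lemma}
\begin{proof}
We may assume that $t_1=0$. Put $T=R^4/b$, and suppose that $T^*>T$. Let $V(t)=\int\Phi|u(t)|^2$, and let $\alpha(t)$ and $\theta(t)$ be the quantities of Lemma \ref{ext} for $v(t)$. Both are continuous in $t$. By \eqref{Rcond},
\begin{equation}\label{V0}
\int\Phi w^2\le\sigma R^4+o(1),\qquad V(0)\le2\int\Phi w^2+2\sup\Phi\le3\sigma R^4\le R^4 .
\end{equation}
By Lemma \ref{point}(i), \eqref{Hdef} and $H\ge-1$, we have at all times
\begin{equation}\label{pot}
\int|v|^{p+1}\le C(1+k+m).
\end{equation}

Let $\Gamma\ge\max\{1,2/b\}$ be a constant, to be fixed in Step 3 in terms of $n,R,b$. Define $\theta_0>0$, and restrict $L$, by
\begin{equation}\label{choice}
\theta_0^{\frac2{n-2}}\,\Gamma R^2=\sigma,\qquad L^{-2}\,\Gamma R^2\le\sigma .
\end{equation}
Consider the inequalities
\begin{equation}\label{boot}
\cR\ge\frac b2,\qquad D\ge0,\qquad m\le\Gamma\cR,\qquad \theta\le\theta_0 .
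\end{equation}
Since $\theta(0)\le CL^{1-n}$, they are all strict at $t=0$ when $L$ is large. We assume that they hold on $[0,t_2]\subset[0,T]$, and we show that they are strict there.

\smallskip
\textbf{Step 1.} \emph{The exterior region.} We have $V'=-2\cR<0$. So \eqref{V0} gives
\[
\int\Phi|v|^2\le2V+2\int\Phi w^2\le9\sigma R^4 .
\]
By \eqref{weight}, $\alpha\le C\sigma$, which is at most $1$ for small $\sigma$. From \eqref{Rlip} and \eqref{cmp1} we get $\cR\le CR^2(1+k)$, and hence
\begin{equation}\label{mk}
m\le C\Gamma R^2(1+k).
\end{equation}
Lemma \ref{ext}, \eqref{choice} and \eqref{mk} now yield
\[
Y(v)\le\alpha+\frac m{L^2}+C\alpha(1+k)+C\theta_0^{\frac2{n-2}}(m+k)\le C\sigma(1+k).
\]
Since $D\ge0$ and $k\le2K(U)+2K_0$, we also have $1+k\le C(1+D)$. Using \eqref{Rcond}, we conclude that
\begin{equation}\label{Ysmall}
Y(v)+Y(U)\le C\sigma(1+D).
\end{equation}
The constant here depends only on $n$. By \eqref{Acrude}, we can therefore fix $\sigma=\sigma(n)$ so small that
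\begin{equation}\label{cases}
A(U)\le\frac{\kappa_*}2D\ \text{ if }D\ge\rho_1,\qquad Y(U)\le\rho_1\ \text{ if }D\le\rho_1 .
\end{equation}

\smallskip
\textbf{Step 2.} \emph{Monotonicity of $\cR$.} Suppose that $D\le\rho_1$ at a given time. Then $k\le C$, and $h=o(1)$ by \eqref{mk} and \eqref{cmp1}. By \eqref{cases}, Lemma \ref{near} applies. Together with \eqref{cmp1}, it gives
\[
A(U)\le\frac{\kappa_*}2D+o(1),\qquad \frac b2\le\cR\le CR^2D+o(1).
\]
It follows that, on all of $[0,t_2]$,
\[
D\ge\min\{\rho_1,cbR^{-2}\},\qquad A(U)\le\frac{\kappa_*}2D+o(1).
\]
By \eqref{mk} and \eqref{Ysmall}, the last term in \eqref{cmp2} is $o(1)(1+k)$. For small $\eps$ we obtain
\begin{equation}\label{mono}
\cR'\ge\frac{\kappa_*}4D\ge c_1(1+k),
\end{equation}
where $c_1>0$ depends only on $n,R,b$, and not on $\Gamma$ or $L$. In particular, $\cR\ge b$ and $D>0$ on $[0,t_2]$.

\smallskip
\textbf{Step 3.} \emph{The bound for $m$.} By \eqref{veq}, Lemma \ref{point}(i), \eqref{pot} and \eqref{mono},
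\[
m'=-2\im\int\bar v\,g_p(w,v)\le C(1+k+m)\le Cm+\frac C{c_1}\cR' .
\]
Since $m(0)\le1$, $\cR'\ge0$ and $\cR\ge b$, Gronwall's inequality gives
\[
m(t)\le e^{CT}\Big(\frac1b+\frac C{c_1}\Big)\cR(t).
\]
We fix $\Gamma$ so that the right-hand side is at most $\frac12\Gamma\cR(t)$.

\smallskip
\textbf{Step 4.} \emph{The bound for $\theta$.} In this step $C'$ denotes constants depending only on $n,R,b$. By \eqref{mk} and \eqref{mono}, $1+k+m\le C'\cR'$. Hence, for $t\le t_2$,
\begin{equation}\label{double}
\int_0^t(t-t')(1+k+m)(t')\,dt'\le C'\int_0^t\cR(t')\,dt'\le C'V(0)\le C' .
\end{equation}

Fix $\chi\in C_c^\infty((-1,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. For $s\ge L$ set
\[
I_s(t)=\int\chi(|x|-s)\,|u(t,x)|^2\,dx .
\]
The support of this weight has measure at most $Cs^{n-1}$. By admissibility and the decay of $W$, on this support we have
\[
|w|^{p+1}+w^2+|\nabla w|^2\le C\nu,\qquad \nu:=L^{-2}+\eps^2 .
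\]
Thus \eqref{virial} and \eqref{pot} give
\[
I_s(0)+|I_s'(0)|\le C(\nu s^{n-1}+1),\qquad |I_s''|\le C(\nu s^{n-1}+1+k+m).
\]
Taylor's formula and \eqref{double} imply $I_s(t)\le C'(\nu s^{n-1}+1)$. Therefore
\[
\int_s^{s+1}|v(t,r)|^2dr\le Cs^{1-n}I_s(t)+C\nu\le C'\nu .
\]
If $L$ is large and $\eps$ is small, this gives $\theta\le\theta_0/2$.

\smallskip
All the inequalities in \eqref{boot} are therefore strict on $[0,t_2]$. By continuity they hold on $[0,T]$, and so does $\cR\ge b$. But then
\[
0\le V(T)\le V(0)-2bT\le-R^4,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We choose the parameters in the following order. Take $\sigma$ from Lemma \ref{collapse}, and then $R$ satisfying \eqref{Rcond}. Lemma \ref{eject} provides $\gamma$ and $b$, and we may assume $\gamma<1/2$. Next take $L\ge L_0R$ as required by Lemma \ref{collapse}, and then $\eps$ small enough for both lemmas. All these numbers depend only on $n$. Finally, choose $p_n\in(1+4/n,p_*)$ with $p_n\ge p(\eps)$, where $p(\eps)$ is given by Theorem \ref{profile}.

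Let $p$, $\phi$ and $u_0$ be as in the statement, and let $(p,\mu,w)$ be the $\eps$-admissible triple associated with $\phi$. The function
\[
\tilde u(t,x)=\frac1{\phi(0)}\,u\Big(\frac t{N^2},\frac xN\Big)
\]
solves \eqref{NLS} with initial value $w+\delta\xi$, and its forward lifespan is $N^2T^*$. Lemmas \ref{eject} and \ref{collapse} give
\[
C_R^{-1}|\log\delta|\le t_1\le N^2T^*\le t_1+\frac{R^4}b\le C|\log\delta| .
\]
For negative times we apply the same argument to $\overline{\tilde u(-t)}$. Its initial value is $w+\delta\bar\xi$, and $\bar\xi$ satisfies \eqref{data} because $\psi$ is real. \qed

\begin{remark}\label{limits}
The exponent $p_n$ comes from a compactness argument, and we have no numerical value for it. In particular, the theorem does not decide the case $n=p=3$. We do not treat $1+4/n<p\le p_n$, the dimension $n=2$, or non-radial bound states. The closeness of $p$ to $p_*$ is what separates the scale of the central peak from those of the other nodal regions, so the remaining exponents seem to need a different argument.
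\end{remark}

\end{document}
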